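\documentclass[a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools}
\usepackage[textwidth=14cm,hcentering]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\FI}{\mathsf{FI}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\HH}{\mathbb H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\conf}{Conf}

\begin{document}
\title[Stable ranges from a splitting]{Stable ranges for homotopy groups of configuration spaces from a splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
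We give a short proof of Gu\`es's linear stable ranges for the $\FI$-modules $\Hom(\pi_p\conf M,\Z)$ and $\Ext(\pi_p\conf M,\Z)$, where $M$ is any connected topological manifold of dimension at least $3$. We observe that the homotopy sequence of the Fadell--Neuwirth fibration splits in degree $p$ once there are enough points, even when the fibration has no section. Stability then follows from the Hilton--Milnor theorem. The argument halves the slope of the ranges, and the new slope is optimal.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Dual homotopy groups and $\FI$-homology}
An $\FI$-module is a functor $V$ from finite sets and injections to abelian groups \cite{CEF}, and a co$\FI$-module is a contravariant such functor. Let $\HH_0(V)_S$ be the quotient of $V_S$ by the images of the $V_T$ with $T\subsetneq S$. The left derived functors $\HH_i$ of $\HH_0$ are called $\FI$-homology \cite{CE}. Stable ranges are measured by
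\[
t_iV=\sup\{\,|S| : \HH_i(V)_S\neq0\,\},
\]
with $t_iV=-1$ if $\HH_i(V)=0$. One says that $V$ is presented in finite degree when $t_0V$ and $t_1V$ are finite.

For a manifold $M$, the spaces $\conf_SM$ of injections $S\to M$ are contravariant in $S$. Once basepoints are dealt with, their homotopy groups form co$\FI$-modules, whose duals are $\FI$-modules. We prove the following.

\begin{thmalpha}\label{thmA}
Let $M$ be a connected topological manifold of dimension $d\geq3$. Let $p\geq2$ and set
\[
k=\left\lfloor\frac{p-1}{d-2}\right\rfloor .
\]
The groups $\pi_p\conf_SM$ form a co$\FI$-module. For every contravariant additive functor $F$ from abelian groups to abelian groups, the $\FI$-module $V=F(\pi_p\conf M)$ satisfies:
\begin{enumerate}
\item $t_iV\leq k+3+i$ for all $i\geq0$;
\item if $k=0$, then $t_0V\leq1$ and $t_iV=-1$ for all $i\geq1$.
\end{enumerate}
In particular, $\Hom(\pi_p\conf M,\Z)$ and $\Ext(\pi_p\conf M,\Z)$ are presented in finite degree, and both satisfy
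\[
t_0\leq2k+2,\qquad t_1\leq2k+3.
\]
\end{thmalpha}

\begin{rmk}
The last assertion is the main theorem of Gu\`es \cite{Gues}. It follows from (2) when $k=0$, and from (1) when $k\geq1$, since then $k+3\leq2k+2$. The bounds in (1) are strictly better for $k\geq2$. Remark~\ref{sharp} shows that their slope cannot be lowered.
\end{rmk}

Kupers and Miller \cite{KM} proved finite generation of these $\FI$-modules for simply connected $M$ of finite type, with explicit ranges over $\mathbb Q$. Other fundamental groups are treated in \cite{KM,Casto}. The integral ranges of \cite{Gues} are obtained in three stages. The higher Blakers--Massey theorem bounds the connectivity of the total fibers of cubes of configuration spaces. A filtration of co$\FI$-spaces, adapted to unbased diagrams, produces a spectral sequence of $\FI$-modules. Finally, estimates on stable and local degrees \cite{CMNR,Bah1,Bah2} carry the bounds through this spectral sequence, and then from $\mathbb Q$ and $\mathbb Q/\Z$ to $\Z$. Non-simply connected manifolds require a further argument with orbit configuration spaces.

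We work with abelian groups from the start. Forgetting a point $y$ gives an exact sequence
\[
\pi_p(M\setminus T)\longrightarrow\pi_p\conf_{T\cup\{y\}}M\longrightarrow\pi_p\conf_TM .
\]
The underlying fibration need not have a section when $M$ is closed. It acquires one if $y$ is allowed to collide with one chosen point $t\in T$: put $y$ at $t$. On the fiber, this fills in the puncture $t$. When $|T|\geq k+2$, the Hilton--Milnor theorem implies that the identity of $\pi_p(M\setminus T)$ is a sum of maps, each of which factors through filling in one puncture. Hence the sequence above is split short exact. Additive functors preserve split exact sequences, so the theorem is reduced to a statement about punctured manifolds, for all $F$ at once. No spectral sequence, Blakers--Massey theorem or structure theory of $\FI$-modules is needed, and all fundamental groups are handled together.

Several ingredients have earlier sources. Passing from configuration spaces to a cube of punctured manifolds is also the first step of \cite[Example 6.2.9]{MV}, on which \cite{Gues} relies. That the symmetric group actions can be ignored is pointed out in \cite{Gues} and also used in \cite{Buryak}. Splittings that come from actual sections are classical \cite{FN,CG}, and Hilton's theorem is applied to the stability of Euclidean configuration spaces in \cite[Example 5.11]{KM}. The step we have not found in the literature is the splitting without a section, Proposition~\ref{split}. We do not address the results of \cite{Gues} on cohomology or on general $\FI$-spectra.

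\subsection*{Outline}
Section~\ref{cubes} recalls the complex that computes $\FI$-homology. Section~\ref{punctured} proves a vanishing range for punctured manifolds. Section~\ref{main} deduces the splitting and Theorem~\ref{thmA}.

\subsection*{Conventions}
Manifolds are Hausdorff and second countable. We assume that $M$ has no boundary. This loses nothing, since a collar shows that removing the boundary does not change the homotopy types of the configuration spaces. The letters $M,d,p,k,F$ are as in Theorem~\ref{thmA}. We fix an open subset $B\cong\R^d$ of $M$, its closed unit ball $D$, and a point $y\in\partial D$. We abbreviate $T\cup\{s\}$ to $T+s$ and $T\setminus\{s\}$ to $T-s$.

\section{Cubes of abelian groups and $\FI$-homology}\label{cubes}

\subsection{The Koszul complex}
Let $S$ be a finite set. An \emph{$S$-cube} is a covariant functor $X$ from the poset of subsets of $S$ to abelian groups. Its Koszul complex is
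\[
K_j(X;S)=\bigoplus_{T\subseteq S,\ |S\setminus T|=j}X_T .
\]
To define the differential, order $S$. If $S\setminus T=\{s_1<\dots<s_j\}$, the differential on $X_T$ is the alternating sum of the maps $X_T\to X_{T+s_a}$. Different orders give isomorphic complexes. We write $H_i(X;S)$ for the homology, which is zero for $i<0$, and call $X$ \emph{acyclic} if it vanishes for all $i$.

An $\FI$-module $V$ restricts to an $S$-cube for every $S$. The standard description of $\FI$-homology \cite[Proposition 5.10]{CE} is
\begin{equation}\label{koszul}
\HH_i(V)_S\cong H_i(V;S).
\end{equation}

\subsection{The long exact sequence}
For $s\in S$, let $X^s$ be the $(S-s)$-cube $T\mapsto X_{T+s}$. Separating the subsets that contain $s$ from the others exhibits $K(X;S)$ as the mapping cone of $K(X;S-s)\to K(X^s;S-s)$. As in \cite{Gan}, this gives an exact sequence
\begin{multline}\label{les}
H_i(X;S-s)\to H_i(X^s;S-s)\to H_i(X;S)\\
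\to H_{i-1}(X;S-s)\to H_{i-1}(X^s;S-s).
\end{multline}
Say that $X$ is \emph{constant in the direction $s$} if all the maps $X_T\to X_{T+s}$ are isomorphisms. Such a cube is acyclic by \eqref{les}.

\section{Punctured manifolds and the Hilton--Milnor theorem}\label{punctured}

For a finite subset $T$ of the open ball $\mathring D$, put
\[
U_T=\pi_p(M\setminus T,y).
\]
Filling in punctures gives maps $U_T\to U_{T'}$ for $T'\subseteq T$. Thus $FU\colon T\mapsto F(U_T)$ is an $S$-cube for each finite $S\subset\mathring D$. This section proves the following.

\begin{prop}\label{fiber}
For every contravariant additive functor $F$, we have $H_i(FU;S)=0$ whenever $|S|\geq k+2+i$.
\end{prop}

We use two classical facts about wedges.

\begin{thm}[Hilton--Milnor, see {\cite[Chapter XI, \S6]{Wh}}]\label{HM}
Let $(A_r)_{r\in R}$ be a finite family of connected based CW complexes. There is a set of bracketed words $w$ in the alphabet $R$, the basic products, which does not depend on the $A_r$ and has the following property. Let $w(A)$ be the smash product with one factor $A_r$ for each occurrence of $r$ in $w$. For $p\geq2$, the iterated Whitehead products induce an isomorphism
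\[
\bigoplus_w\pi_p\big(\Sigma w(A)\big)\xrightarrow{\ \cong\ }\pi_p\Big(\bigvee_{r\in R}\Sigma A_r\Big),
\]
natural in the $A_r$.
\end{thm}

The second fact (compare \cite{Gray}) is that, for a connected based manifold $Y$ and a finite based CW complex $W$, there is an isomorphism
\begin{equation}\label{gray}
\pi_p(Y\vee W)\cong\pi_pY\oplus\pi_p\big(W\wedge(\Omega Y)_+\big),
\end{equation}
natural in $W$. To see this, pull back the path fibration $\mathcal PY\to Y$ along the collapse map $Y\vee W\to Y$. The homotopy fiber obtained is $\mathcal PY\cup_{\Omega Y}(W\times\Omega Y)$, and collapsing the contractible space $\mathcal PY$ turns it into $W\wedge(\Omega Y)_+$. The inclusion of $Y$ splits the long exact sequence.

Next we identify punctured manifolds with wedges, compatibly with filling in punctures. Let $Y=M\setminus\mathring D$, based at $y$.

\begin{lemma}\label{wedge}
Let $S\subset\mathring D$ be finite and let $s\in S$. There are based homotopy equivalences
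\[
Y\vee\bigvee_{r\in T}\Sph^{d-1}\longrightarrow M\setminus(T+s),\qquad T\subseteq S-s,
\]
under which filling in a puncture $r\in T$ corresponds, up to based homotopy, to collapsing the sphere indexed by $r$.
\end{lemma}

\begin{proof}
For $Q\subseteq S$, the space $D\setminus Q$ is equivalent to a wedge of $(d-1)$-spheres and is simply connected. The group $\pi_{d-1}(D\setminus Q)=H_{d-1}(D\setminus Q)$ has a basis $(e_q)_{q\in Q}$ given by small spheres around the punctures, and $[\partial D]=\sum_qe_q$. For each $r\in S-s$, choose a based map $m_r\colon\Sph^{d-1}\to D\setminus S$ representing $e_r$.

The classes $[\partial D]$ and $(e_r)_{r\in T}$ form a basis of $H_{d-1}(D\setminus(T+s))$. By Whitehead's theorem, the inclusion of $\partial D$ and the $m_r$ therefore define a homotopy equivalence
\[
\partial D\vee\bigvee_{r\in T}\Sph^{d-1}\longrightarrow D\setminus(T+s).
\]
The inclusions of $\partial D$ on both sides are cofibrations, so this is a homotopy equivalence relative to $\partial D$ \cite[Proposition 0.19]{Hat}. Extend it by the identity of $Y$. The compatibility holds because $m_r$ becomes based nullhomotopic when $r$ is filled in.
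\end{proof}

\begin{proof}[Proof of Proposition~\ref{fiber}]
Let $i\geq0$ and $|S|\geq k+2+i$. Choose $s\in S$ and put $R=S-s$, so that $|R|>k$. It suffices to show that the $R$-cube $(FU)^s$ is acyclic. Indeed, \eqref{les} then gives $H_i(FU;S)\cong H_{i-1}(FU;S-s)$, and we conclude by induction on $i$, starting from $H_{-1}=0$.

The space $\Omega Y$ is homotopy equivalent to a CW complex $L$ \cite{Mil}. Put $A=\Sph^{d-2}\wedge L_+$. Apart from the basepoint, its cells have dimension at least $d-2\geq1$. Given $T\subseteq R$, apply Lemma~\ref{wedge}, then \eqref{gray}, then Theorem~\ref{HM} with $A_r=A$ for $r\in T$ and $A_r=*$ for $r\in R\setminus T$. The result is
\[
U_{T+s}\cong\pi_pY\oplus\bigoplus_{w\text{ with all letters in }T}\pi_p\big(\Sigma A^{\wedge|w|}\big),
\]
where $w$ runs over basic products in the alphabet $R$ and $|w|$ is its length. By naturality, the maps $U_{T+s}\to U_{T'+s}$ are the projections.

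The space $\Sigma A^{\wedge m}$ is $m(d-2)$-connected, so only the finitely many words with $|w|\leq k$ contribute. Since $|R|>k$, each of them omits some letter $r\in R$, and its summand is unchanged by filling in $r$. The summand $\pi_pY$ is unchanged by filling in any $r\in R$. Applying $F$, we find that $(FU)^s$ is a finite direct sum of cubes, each constant in some direction. Hence it is acyclic.
\end{proof}

\section{Representation stability and the Fadell--Neuwirth fibration}\label{main}

\subsection{The co$\FI$-module of homotopy groups}
The space $\conf_SB$ is the complement in $(\R^d)^S$ of finitely many linear subspaces of codimension $d\geq3$, so it is simply connected. Paths in it therefore identify the groups $\pi_p(\conf_SM,x)$, for $x\in\conf_SB$, canonically with one another. Call the resulting group $P_S$. Restriction along an injection $T\to S$ carries $\conf_SB$ into $\conf_TB$, so $P$ is a co$\FI$-module. This is the structure meant in Theorem~\ref{thmA}.

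When $T$ is a finite subset of $B$, we base $\conf_TM$ at the inclusion $T\to M$. For $T\subset\mathring D$, the forgetful map $\conf_{T+y}M\to\conf_TM$ is a fiber bundle with fiber $M\setminus T$ \cite{FN}. It gives an exact sequence
\begin{equation}\label{fn}
U_T\xrightarrow{\ \iota\ }P_{T+y}\longrightarrow P_T,
\end{equation}
natural with respect to inclusions of subsets of $\mathring D$.

Up to homotopy, $M$ is obtained from $M\setminus T$ by attaching $d$-cells. So the composite of the fiber inclusion with evaluation at $y$,
\begin{equation}\label{low}
\pi_q(M\setminus T)\longrightarrow\pi_q\conf_{T+y}M\longrightarrow\pi_qM,
\end{equation}
is an isomorphism for $1\leq q\leq d-2$.

\subsection{Splitting without a section}

\begin{prop}\label{split}
If $|T|\geq k+2$, then $0\to U_T\xrightarrow{\iota}P_{T+y}\to P_T\to0$ is a split exact sequence of abelian groups.
\end{prop}

\begin{proof}
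For $t\in T$, let $u_t\colon U_T\to U_{T-t}$ be the map that fills in $t$. Proposition~\ref{fiber}, with $i=0$ and the functor $\Hom(-,U_T)$, says that
\[
\bigoplus_{t\in T}\Hom(U_{T-t},U_T)\longrightarrow\Hom(U_T,U_T)
\]
is onto. So there are homomorphisms $f_t\colon U_{T-t}\to U_T$ with $\sum_tf_tu_t=\mathrm{id}$.

We claim that each $u_t$ factors through $\iota$. Consider
\[
E_t=\{(x,z)\in\conf_TM\times M : z\notin x(T-t)\},
\]
which contains $\conf_{T+y}M$. The projection $E_t\to\conf_TM$ is a pullback of the bundle $\conf_{T-t+y}M\to\conf_{T-t}M$, so it is a bundle with fiber $M\setminus(T-t)$. It has the section $x\mapsto(x,x(t))$. The fiber is path connected, so we can move the basepoint from $t$ to $y$ inside it, and the projection is split surjective on all homotopy groups. Consequently $U_{T-t}\to\pi_pE_t$ has a left inverse. Let $g_t\colon P_{T+y}\to\pi_pE_t\to U_{T-t}$ be the map induced by the inclusion $\conf_{T+y}M\subset E_t$, followed by this left inverse. On fibers that inclusion is $M\setminus T\subset M\setminus(T-t)$, so $g_t\iota=u_t$, as claimed.

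It follows that $\sum_tf_tg_t$ is a left inverse of $\iota$.

It remains to see that $P_{T+y}\to P_T$ is onto, or equivalently that the fiber inclusion is injective on $\pi_{p-1}$. For $p=2$ this follows from \eqref{low}. For $p\geq3$ it follows from what we have just proved, applied to $p-1$, since lowering $p$ does not increase $k$.
\end{proof}

\subsection{Recovering the stable ranges}

\begin{proof}[Proof of Theorem~\ref{thmA}]
(1) Let $V=FP$, let $i\geq0$ and let $n\geq k+4+i$. Choose $S\subset\mathring D$ with $n-1$ elements. By \eqref{koszul}, we must show that $H_i(V;S+y)=0$.

Applying $F$ to \eqref{fn} gives maps of complexes
\[
K(V;S)\longrightarrow K(V^y;S)\longrightarrow K(FU;S).
\]
In degrees at most $i+1$, the subsets $T$ that occur have at least $(n-1)-(i+1)\geq k+2$ elements. By Proposition~\ref{split} and the additivity of $F$, the sequence is short exact in each of these degrees. (No compatibility between the splittings is needed for this.) Discarding the terms of degree greater than $i+1$ does not change homology in degrees at most $i$, so we obtain an exact sequence
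\[
H_i(V;S)\to H_i(V^y;S)\to H_i(FU;S)\to H_{i-1}(V;S)\to H_{i-1}(V^y;S).
\]
The middle term vanishes by Proposition~\ref{fiber}. Hence the first map is onto and the last is injective. Now \eqref{les}, for the set $S+y$ and the element $y$, gives $H_i(V;S+y)=0$.

(2) If $k=0$, then $p\leq d-2$. By \eqref{low} for $q=p-1$ and $q=p$, the map $P_{T+y}\to P_T\times\pi_pM$ is an isomorphism for every $T$. By induction, so is the natural map $P_T\to(\pi_pM)^T$. Thus $V_T=\bigoplus_{t\in T}F(\pi_pM)$. As an $S$-cube, $V$ is then a sum of cubes indexed by $t\in S$, the one indexed by $t$ being constant in every other direction. So $K(V;S)$ is acyclic for $|S|\geq2$. For $|S|\leq1$ it is concentrated in degree $0$, because $V_\varnothing=0$.
\end{proof}

\begin{rmk}\label{sharp}
Two examples with $F=\Hom(-,\Z)$ show how close the bound on $t_0$ is to the truth.

First take $M=\R^d$ and $p=k(d-2)+1$ with $k\geq1$, and let $|T|=k$. Then $M\setminus T\simeq\bigvee_T\Sph^{d-1}$. A basic product that uses each letter once gives a class $\alpha\in U_T$ of infinite order which vanishes in every $U_{T-t}$. Here the Fadell--Neuwirth bundle has a section, so $\iota(\alpha)$ has infinite order too, and it vanishes when any one point is forgotten. As $P_{T+y}$ is finitely generated, some homomorphism $P_{T+y}\to\Z$ is nonzero on $\iota(\alpha)$. Its class in $\HH_0(V)_{T+y}$ is nonzero, so $t_0V\geq k+1$. The slope $1/(d-2)$ is therefore optimal.

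Next take $M=\Sph^d$ with $d$ even and $p=d-1$, so that $k=1$. The configuration spaces of one and two points are equivalent to $\Sph^d$. That of three points is equivalent to the unit tangent bundle, via $(x,v)\mapsto(x,-x,v)$, and so has $\pi_{d-1}=\Z/2$. Hence $V$ vanishes on sets with at most three elements. For four points, Proposition~\ref{split} gives $\pi_{d-1}\cong\Z/2\oplus\Z^2$. Thus $t_0V=4=k+3$.
\end{rmk}

\subsection{Orbit configuration spaces}
For non-simply connected $M$, the co$\FI$-structure in \cite{Gues} is defined through the universal cover $\widetilde M$, with deck group $G$. We check that it agrees with ours. The orbit configuration space $\conf^G_S\widetilde M$ is the preimage of $\conf_SM$ in $\widetilde M^S$, and it is the universal cover of $\conf_SM$ \cite[Proposition 5.6]{KM}. A lift of $B$ to $\widetilde M$ lifts $\conf_SB$ to $\conf_S^G\widetilde M$, naturally in $S$. Taking basepoints in this lift, we see that the covering maps induce an isomorphism of co$\FI$-modules
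\[
\pi_p\conf^G\widetilde M\cong P .
\]
So the two structures agree. In particular, the bounds of Theorem~\ref{thmA} also hold for the $\FI$-modules $F(\pi_p\conf^G\widetilde M)$.

\end{document}
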